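\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PML}{\mathrm{PML}}
\newcommand{\sh}{\mathrm{s}}
\newcommand{\bu}{\mathrm{b}}

\begin{document}

\title{Joining convex real projective structures by two flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

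\section{Introduction}

Throughout, $S$ is a closed oriented surface whose genus $g$ is at least two. Goldman \cite{Gol90} proved that the deformation space $\Cmc(S)$ of convex real projective structures on $S$ is a cell, and Choi--Goldman \cite{CG93} identified it with the Hitchin component $\Hit_3(S)$. For every $n\geq 2$, the Hitchin component $\Hit_n(S)$ of representations of $\pi_1(S)$ into $\PGL(n,\Rbbb)$ is a cell of dimension $2d$, where $d=(g-1)(n^2-1)$ \cite{Hit92}. For $n=2$ it is Teichm\"uller space.

Fix a pants decomposition $\Pmc$ of $S$. Goldman's twist flows \cite{Gol86} along its curves commute, but for $n\geq 3$ there are fewer than $d$ of them. For $n=3$, where the twist flows are the shearing and bulging flows, Wienhard--Zhang \cite[Theorem 1.1]{WZ18} completed them to a half-dimensional commuting family by adding one eruption flow for each pair of pants. Sun--Wienhard--Zhang \cite{SWZ20} extended this to all $n$, and Sun--Zhang \cite{SZ} proved that these flows are Hamiltonian and belong to a global Darboux coordinate system. See also \cite{CJK20} for $n=3$, and \cite{BSZ} for the symplectic form in the coordinates of an arbitrary maximal lamination. We write $\Phi$ for the action of $\Rbbb^d$ on $\Hit_n(S)$ by the twist and eruption flows of $\Pmc$.

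These results concern one family at a time, and one family moves a point only within a submanifold of half the dimension. We show that two families reach every point.

\begin{thm}\label{mainthm}
Let $n\geq 2$, let $\Pmc$ be any pants decomposition of $S$, and let $D$ be the Dehn multi-twist along $\Pmc$ specified in Section~\ref{sec:BD}. There are a pants decomposition $\Pmc'$ and a $d$-dimensional family $\Phi'$ of complete commuting Hamiltonian flows associated to $\Pmc'$ with the following properties.
\begin{enumerate}
\item For all $X,X'\in\Hit_n(S)$ there are $u,v,w\in\Rbbb^d$ with $X'=\Phi_w\Phi'_v\Phi_u(X)$.
\item Let $K\subset\Hit_n(S)$ be compact, let $N$ be sufficiently large, and let $\Phi''=D^{-N}\Phi'D^N$ be the corresponding family for $D^{-N}\Pmc'$. There are real analytic maps $u,v$ from a neighborhood of $K\times K$ to $\Rbbb^d$ such that
\[X'=\Phi''_{v(X,X')}\,\Phi_{u(X,X')}(X).\]
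For each $X\in K$, the $2d$ flow times are real analytic coordinates on a neighborhood of $K$.
\item If $n\leq 3$, then $\Phi'$ is the family of twist and eruption flows of $\Pmc'$. If $n\geq 4$, it consists of the twist flows and of linear combinations of the eruption and hexagon flows of \cite{SWZ20}, and can be taken arbitrarily close to the family of twist and eruption flows.
\end{enumerate}
\end{thm}

Thus any two convex real projective structures differ by one flow of the Wienhard--Zhang family of a prescribed pants decomposition, followed by one flow of the family of a second decomposition. Likewise, any two hyperbolic structures differ by two Fenchel--Nielsen multi-twists. In (2), neither the number of flows nor the dimension of the families can be lowered, and no second family works for all $K$ (Proposition~\ref{prop:optimal}).

The eruption flows were introduced with a view to Thurston's earthquake theorem \cite{Ker83,Thu86}, and \cite{WZ18} asks whether that theorem has an analog for $\Cmc(S)$. The direct analog would join any two points by a single flow, with the pants decomposition replaced by a geodesic lamination. Bonahon--Dreyer \cite{BD17} parameterized $\Cmc(S)$ by a convex cone for every maximal geodesic lamination $\Lmc$. Translations in these coordinates shear and bulge along the leaves \cite{Dre,Jun}, and erupt in the complementary triangles. We call a translation flow that is defined for all time a \emph{complete flow along $\Lmc$}. Earthquakes are of this kind in Teichm\"uller space. The next theorem shows that the direct analog is false. Here $\ell_X$ denotes Hilbert length.

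\begin{thm}\label{onestep}
Let $X,X'\in\Cmc(S)$.
\begin{enumerate}
\item If $\ell_{X'}\geq\kappa\,\ell_X$ on simple closed curves for some $\kappa>1$, then no complete flow along any maximal lamination joins $X$ to $X'$. This happens on a non-empty open set of pairs.
\item If $\ell_{X'}-\ell_X$ takes both signs on simple closed curves and vanishes on none of them, then a complete flow along some maximal lamination joins $X$ to $X'$.
\end{enumerate}
\end{thm}

Part (1) is a short consequence of \cite{BD17} and of Tholozan's domination theorem \cite{Tho17}. The non-vanishing assumption in (2) excludes only a set of measure zero. We do not settle the borderline cases between (1) and (2), nor whether the hexagon flows can be avoided in Theorem~\ref{mainthm} for $n\geq4$.

Sections~\ref{sec:flags} and~\ref{sec:hitchin} recall the projective invariants, the coordinates and the flows. Section~\ref{sec:transverse} is topological and constructs $\Pmc'$. In Section~\ref{sec:proof} we show that, under large twisting along $\Pmc$, the coordinates of $\Pmc'$ become linear functions of those of $\Pmc$, and we deduce Theorem~\ref{mainthm}. Section~\ref{sec:one} treats optimality and Theorem~\ref{onestep}.

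\section{Projective invariants of flags}\label{sec:flags}

We write the invariants of Fock--Goncharov \cite{FG06} as vectors, following \cite[\S1]{BD17}.

\begin{notation}
Let $\afr=\Rbbb^n/\Rbbb(1,\dots,1)$, with coordinates $t^{(a)}=t_a-t_{a+1}$ for $1\leq a<n$ and corresponding basis $\omega_1,\dots,\omega_{n-1}$. Let $\afr^+$ be the cone where all coordinates are positive. Define $\bar t$ by $\bar t^{(a)}=t^{(n-a)}$. The \emph{shearing part} and \emph{bulging part} of $t$ are $t^\sh=(t+\bar t)/2$ and $t^\bu=(t-\bar t)/2$. They give a splitting $\afr=\afr^\sh\oplus\afr^\bu$.
\end{notation}

\begin{definition}
A \emph{decoration} of a complete flag $F$ in $\Rbbb^n$ is a tuple of non-zero vectors $f_a\in F^a/F^{a-1}$, taken up to signs and up to a common scalar. The decorations form an affine space $\Dmc(F)$ over $\afr$, where $t$ acts by $f_a\mapsto e^{t_a}f_a$.
\end{definition}

If $F$ and $G$ are transverse, the lines $F^a\cap G^{n+1-a}$ represent the graded pieces of both flags. This gives a bijection $j=j_{FG}:\Dmc(F)\to\Dmc(G)$, with inverse $j_{GF}$, such that
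\begin{equation}\label{eq:j}
j(\delta+t)=j(\delta)-\bar t.
\end{equation}

Let $(F,G,H)$ be a generic triple. The components in these lines of a vector spanning $H^1$ form a basis, well defined up to a scalar. We call it the \emph{frame} of $(F,G;H)$. It defines a decoration $\delta(F,G;H)\in\Dmc(F)$, and $j\delta(F,G;H)=\delta(G,F;H)$. The coordinates of $\delta(F,G;H')-\delta(F,G;H)$ are the logarithms of the absolute values of the double ratios of $(F,G,H,H')$. Let $\tau_{abc}$, for positive integers with $a+b+c=n$, denote the logarithms of the absolute values of the triple ratios. The formula for quadruple ratios in \cite[\S1.3]{BD17} reads
\begin{equation}\label{eq:theta}
\vartheta(F,G,H):=\delta(F,G;H)-\delta(F,H;G)=\sum_{a+b+c=n}\tau_{abc}(F,G,H)\,\omega_a.
\end{equation}

\section{Hitchin representations and their flows}\label{sec:hitchin}

\subsection{Basics}
Let $\Gamma=\pi_1(S)$. A Hitchin representation $\rho$ has an equivariant flag curve $\xi$ on $\partial\Gamma$, which sends triples of distinct points to generic triples \cite{Lab06,FG06}. For $\gamma\neq1$, the eigenvalues of $\rho(\gamma)$ have distinct moduli, whose logarithms form a vector $\lambda(\gamma)\in\afr^+$, and $\lambda(\gamma^{-1})=\overline{\lambda(\gamma)}$. If $x$ is the attracting fixed point of $\gamma$, then $\xi(x)$ is the unique attracting flag of $\rho(\gamma)$, and $\rho(\gamma)$ translates $\Dmc(\xi(x))$ by $\lambda(\gamma)$. We write $\delta(x,y;z)$ for $\delta(\xi(x),\xi(y);\xi(z))$, and similarly for the other invariants.

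Let $\Pmc=\{\alpha_1,\dots,\alpha_{3g-3}\}$, and let $\Tmc$ be the ideal triangulation adapted to $\Pmc$ of \cite{WZ18}. In each pair of pants $P$ it has three non-closed edges, one for each pair of boundary components. We call them \emph{seams}. They cut $P$ into two triangles $T_P^+$ and $T_P^-$. A \emph{piece} is a lift of a pair of pants to the universal cover. Give a boundary geodesic of a piece its boundary orientation. Then its repelling endpoint is a vertex of triangles in that piece, and its other endpoint is a vertex of triangles in the neighboring piece.

\subsection{Bonahon--Dreyer coordinates}\label{sec:BD}
Let $x$ be a vertex, and let $\gamma_x$ be the generator of its stabilizer that has $x$ as attracting point. List the vertices joined to $x$ by seams as $x<\dots<y_k<y_{k+1}<\dots$. We orient $\partial\Gamma$ so that $\gamma_xy_k=y_{k+2}$; one choice works for all $x$. The \emph{shear} of the oriented seam $(x,y_k)$ is
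\[\sigma(x,y_k)=\delta(x,y_k;y_{k+1})-\delta(x,y_k;y_{k-1}).\]
By \eqref{eq:j} we have $\sigma(y,x)=\overline{\sigma(x,y)}$. Comparing $\delta(x,y_0;y_1)$ with its image $\delta(x,y_2;y_3)$ under $\rho(\gamma_x)$ gives
\begin{equation}\label{eq:fan}
\lambda(\gamma_x)=\sigma(x,y_1)+\sigma(x,y_2)-\vartheta(x,y_0,y_1)-\vartheta(x,y_1,y_2).
\end{equation}
For a triangle $T$ with vertices $x<y<z$, put
\[R(T)=\big(\vartheta(x,y,z)+\vartheta(y,z,x)+\vartheta(z,x,y)\big)^\bu.\]
Add \eqref{eq:fan} over one vertex for each boundary component of $P$. The bulging parts of the shears cancel, so
\begin{equation}\label{eq:sum}
\sum_x\lambda(\gamma_x)^\bu=-R(T_P^+)-R(T_P^-).
\end{equation}

The \emph{pants coordinates} $p$ of $\rho$ are the invariants $\tau_{abc}$ of the triangles and the shears of the seams. They lie in the vector space $U$ defined by the symmetries of these invariants and by the closed leaf equalities, which say that \eqref{eq:fan} gives consistent values on the two sides of each $\alpha_i$. Formula \eqref{eq:fan} then defines a surjective linear map $\lambda:U\to\afr^{3g-3}$. Let $U_0$ be its kernel, and let $U^+$ be the preimage of $(\afr^+)^{3g-3}$.

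Every seam $\{x,y\}$ is a side of one lift $\{x,y,z\}$ of some $T_P^+$. Put $\delta(x,y)=\delta(x,y;z)$, and call the frame of $(x,y;z)$ the \emph{frame of the oriented seam} $(x,y)$. Choose a lift of $\alpha_i$, with endpoints $x,x'$. Choose a lift $\{x,y,z\}$ of a triangle $T_P^+$ at $x$, and let $\delta_x$ be the midpoint of $\delta(x,y)$ and $\delta(x,z)$. Define $\delta_{x'}$ in the same way. The \emph{twist coordinate} of $\alpha_i$ is $t_i=j\delta_x-\delta_{x'}\in\afr$.

\begin{thm}[{\cite[Theorem 17]{BD14}, \cite{FG06}}]\label{thm:BD}
The map $(p,t):\Hit_n(S)\to U^+\times\afr^{3g-3}$ is a real analytic diffeomorphism. Expressed in the frame of a seam of a piece, the flags at the endpoints of the boundary geodesics of that piece are real analytic functions of $p$ alone.
\end{thm}

Up to a linear isomorphism of $\afr$, our $t_i$ differs from the closed leaf shear of \cite{BD14} by an analytic function of $p$, which does not affect the statement.

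Let $s_0=(x_0,y_0)$ and $s_1=(x_1,y_1)$ be oriented seams in neighboring pieces, such that $\{y_0,x_1\}$ is the common boundary geodesic, a lift of $\alpha_i$. Their \emph{transition} is
\[t(s_0,s_1)=j\delta(y_0,x_0)-\delta(x_1,y_1).\]
All lifts of $T_P^+$ at $x$ are translates of one another under powers of $\gamma_x$. So for every seam at $x$,
\begin{equation}\label{eq:mid}
\delta(x,y)-\delta_x=\pm\tfrac12\vartheta+m\lambda(\gamma_x),
\end{equation}
where $\vartheta$ is the invariant of $T_P^+$ at that corner, $m$ is an integer, and the sign records on which side of $(x,y)$ the lift of $T_P^+$ lies. Hence $t(s_0,s_1)$ is a linear function of $p$ plus either $t_i$ or $\bar t_i$, according to the direction in which $\alpha_i$ is crossed. We orient $\alpha_i$ so that $t_i$ occurs for crossings of positive sign.

A Dehn twist about $\alpha_i$ replaces $\delta_{x'}$, relative to $\delta_x$, by its image under $\rho(\gamma_{x'})^{\pm1}$, and changes no other coordinate. We let $D$ be the product of one Dehn twist about each $\alpha_i$, with directions chosen so that
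\begin{equation}\label{eq:D}
D(p,t)=(p,t+\nu(p)),\qquad \nu\text{ linear},\quad \nu(U^+)\subset(\afr^+)^{3g-3}.
\end{equation}

\subsection{Twist and eruption flows}\label{sec:flows}
We use the following results of \cite[Theorems 1.1 and 1.2]{SWZ20} and \cite{SZ}. After a further change of the twist coordinates, the Goldman form has constant coefficients, and the translations are Hamiltonian flows. Among them, the twist flows fix $p$ and act simply transitively on its fibers. The eruption and hexagon flows translate $p$ by the vectors of $U_0$. They are symplectically orthogonal to the twist flows, and they make $U_0$ a symplectic vector space.

The eruption flows give the Lagrangian subspace $E\subset U_0$ defined as follows. All shears vanish, and $T_P^+$ and $T_P^-$ have the same invariants $\tau_{abc}$ when their vertices are listed according to the same ordering of the boundary components of $P$. These two lists have opposite cyclic orders, so $R(T_P^-)=-R(T_P^+)$ on $E$. We have $\dim E=(g-1)(n-1)(n-2)$.

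For every Lagrangian subspace $V\subset U_0$, the twist flows and the flows in the directions of $V$ thus define a free action of $\Rbbb^d$ by complete commuting Hamiltonian flows. We call it the \emph{family} $(\Pmc,V)$. Its orbits are the fibers of $p\bmod V$. The action $\Phi$ is the family $(\Pmc,E)$. For $n=3$ its orbits are those of the shearing, bulging and eruption flows of \cite{WZ18}.

\begin{lem}\label{lem:R}
As $p$ ranges over $E$, the vectors $R(T_P^+)\in\afr^\bu$ take arbitrary independent values.
\end{lem}

\begin{proof}
By \eqref{eq:theta}, it suffices to show that the vectors $(\omega_a+\omega_b+\omega_c)^\bu$ with $a+b+c=n$ span $\afr^\bu$. Suppose that a linear form vanishes on them, and let $f(a)$ be its value on $\omega_a^\bu$. Then $f(n-a)=-f(a)$, so $f(a+b)=f(a)+f(b)$ whenever $a+b<n$. Thus $f(a)=af(1)$. Finally $f(n-1)=-f(1)$ forces $f=0$.
\end{proof}

\section{Transverse pants decompositions}\label{sec:transverse}

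This section involves no representations. For background on foliations and on the space $\PML(S)$ of projective measured laminations, see \cite{FLP}.

\subsection{Taut curves}
In each pair of pants $P$, choose a theta graph $\theta_P$ dual to the seams, with its three edges oriented from $T_P^+$ to $T_P^-$. Let $B$ be the set of the $4g-4$ vertices of these graphs. It indexes the triangles of $\Tmc$. The complement of the graphs is a union of annuli with cores $\alpha_i$. Foliating the annuli by circles gives a foliation $\Hmc$ of $S$ with three-pronged singularities at $B$.

\begin{definition}
A curve or lamination is \emph{taut} if it avoids $B$ and is transverse to $\Hmc$. A taut simple closed curve is \emph{full} if it crosses every edge of every $\theta_P$. A pants decomposition is \emph{full} if all its curves are.
\end{definition}

A lift of a taut curve passes through a sequence of pieces without backtracking. In each piece it crosses one edge of a theta graph, and we say that it \emph{follows} the dual seam. In particular, taut curves meet $\Pmc$ minimally. By the Euler--Poincar\'e formula, a subsurface with taut boundary contains $-2\chi$ points of $B$. A bigon between taut curves contains none, and is foliated by arcs joining its two sides. So bigons can be removed without losing tautness, and isotopic taut curves are isotopic in $S\setminus B$.

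A simple closed curve is isotopic to a full one exactly when its intersection numbers with the boundary components of each $P$ satisfy the strict triangle inequalities. This is a non-empty open condition on $\PML(S)$. Full pants decompositions therefore exist: apply to $\Pmc$ a high power of a pseudo-Anosov map whose attracting lamination satisfies the condition.

Let $\Pmc'=\{\beta_1,\dots,\beta_{3g-3}\}$ be full, and let $\Tmc'$ be its adapted triangulation, viewed as a lamination. The curve $\beta_1$ cuts each $P$ into rectangles and two hexagons, and no leaf of $\Tmc'$ crosses it. So $\Tmc'\cap P$ consists of three bands of parallel arcs, which leave two hexagons. We always isotope $\Tmc'$ so that it is taut, with one point of $B$ in each hexagon. Each triangle of $\Tmc'$ is cut by $\Pmc$ into rectangles and exactly one hexagon. Thus $B$ also indexes the triangles of $\Tmc'$.

Call two points of $B$ \emph{$\Pmc$-partners} if they lie in the same pair of pants of $\Pmc$, and define \emph{$\Pmc'$-partners} likewise. Joining each point to its two partners gives a graph on $B$ which is a union of cycles.

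Let $e$ be a seam of $\Tmc'$. From the point of $B$ in each of the two triangles adjacent to $e$, a short segment of a theta graph runs to $e$. Let $\eta_e$ be the arc of $e$ between the ends of these two segments. Together with the segments, $\eta_e$ is homotopic to the edge dual to $e$, which joins two $\Pmc'$-partners.

We consider real $1$-chains of the form
\begin{equation}\label{eq:chain}
\zeta=\sum_ib_i\alpha_i+\sum_Pa_P\theta_P.
\end{equation}
Their boundaries lie in $B$, so they have algebraic intersection numbers with classes in $H_1(S\setminus B)$, and $\zeta\cdot\alpha_i=0$. In $\zeta\cdot\eta_e$, the two endpoints of $\eta_e$ are counted with weight $\frac12$. Homology is always taken with real coefficients.

\begin{definition}\label{def:transverse}
A full pants decomposition $\Pmc'$ is \emph{transverse} to $\Pmc$ if the following conditions hold.
\begin{enumerate}[(T1)]
\item The graph of partners is connected.
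\item The matrix $\big(i(\alpha_i,\beta_j)\big)$ of geometric intersection numbers is invertible.
\item The spans of the $\alpha_i$ and of the $\beta_j$ in $H_1(S)$ intersect trivially.
\item The only chain \eqref{eq:chain} with $\zeta\cdot\beta_j=0$ and $\zeta\cdot\eta_e=0$ for all $j$ and $e$ is $\zeta=0$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:exists}
Every pants decomposition admits a transverse one.
\end{prop}

We prepare the proof with three lemmas.

\begin{lem}\label{lem:pure}
If $\Pmc'$ is full and satisfies \textup{(T1)} and \textup{(T3)}, then \textup{(T4)} holds for chains $\zeta=\sum b_i\alpha_i$.
\end{lem}

\begin{proof}
The $\beta_j$ span a Lagrangian subspace of $H_1(S)$. So $\zeta\cdot\beta_j=0$ for all $j$ puts the class of $\zeta$ in that subspace, and the class vanishes by (T3). Hence $\zeta=\partial\sum_Pc_PP$. View $c$ as a function on $B$. It agrees on $\Pmc$-partners. Up to sign, $\zeta\cdot\eta_e$ is the difference of its values on two $\Pmc'$-partners. By (T1) the function $c$ is constant, so $\zeta=0$.
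\end{proof}

\subsection{Two ways to modify a full decomposition}

\begin{lem}\label{lem:surgery}
Let $\Pmc'$ be full. Suppose that $\beta\in\Pmc'$ is adjacent to two different pairs of pants, and let $W$ be the four-holed sphere obtained by gluing them along $\beta$. Each of the three partitions of $W\cap B$ into two pairs is induced by a full non-peripheral curve in $W$.
\end{lem}

\begin{proof}
Take a curve in $W$ that meets $\beta$ twice essentially, and let $\beta^*$ be its image under a high power of the Dehn twist about $\beta$. It is close to $\beta$ in $\PML(S)$, so we may take it full. After removing bigons, it lies in $W$ and meets $\beta$ twice. We may also assume that $i(\beta^*,\Pmc)>i(\partial W,\Pmc)$.

Resolve the two crossings of $\beta$ and $\beta^*$ so as to remain transverse to $\Hmc$, and call the result $\beta^{**}$. Any resolution is either a single non-peripheral curve or a pair of peripheral curves. The second case is impossible, because $\beta^{**}$ is taut and so $i(\beta^{**},\Pmc)=i(\beta,\Pmc)+i(\beta^*,\Pmc)$. Thus $\beta^{**}$ is a full non-peripheral curve.

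Each of the three curves cuts $W$ into two pairs of pants with taut boundary, so it splits $W\cap B$ into two pairs. As cycles modulo $2$ in $W\setminus B$, we have $\beta^{**}=\beta+\beta^*$. If two of the partitions agreed, the third curve would separate no two points of $W\cap B$. So the three partitions are distinct.
\end{proof}

The second modification is modelled on Penner's construction \cite{Pen88}. At a crossing of two taut curves, the two tangent lines and the tangent line to $\Hmc$ have a cyclic order, which we call the \emph{type} of the crossing.

\begin{lem}\label{lem:twist}
Let $\Pmc'$ be full and let $c_0$ be a taut simple closed curve. There are a taut curve $c$, obtained from $c_0$ by an isotopy in $S\setminus B$ and Dehn twists along $\Pmc$, and a Dehn twist $\phi$ about $c$, with the following properties.
\begin{enumerate}
\item The curve $c$ avoids the short segments above, and all its crossings with $\Tmc'$ have the same type.
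\item For all $k\geq0$, the lamination $\phi^k\Tmc'$ is taut, the decomposition $\phi^k\Pmc'$ is full and has the same partners as $\Pmc'$, and $\eta_{\phi^ke}=\phi^k\eta_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Each edge of a theta graph meets $\Tmc'$ in a nowhere dense compact set with more than one point. Slide $c_0$ so that it crosses that edge only in a gap between two such points. In each annulus $(\Rbbb/\mathbb{Z})\times[0,1]$, taut arcs are graphs over $[0,1]$, and the leaves of $\Tmc'$ have bounded slope. Leave $c_0$ unchanged near the boundary of the annulus, where it misses $\Tmc'$, and add a large whole number of turns, at a constant rate, in between. The resulting curve $c$ has larger slope than $\Tmc'$ wherever the two meet. This proves (1).

Let $\phi$ be supported in a thin neighborhood of $c$. At a crossing, orient the leaf and $c$ so that they cross $\Hmc$ in the same direction. As all crossings have the same type, one of the two Dehn twists about $c$ makes every leaf run around $c$ in this direction. For this choice, $\phi^k\Tmc'$ is taut, and its closed leaves keep all their former crossings with the theta graphs. The rest of (2) holds because $\phi$ fixes $B$ and the short segments.
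\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Start with any full $\Pmc'$. If the graph of partners is disconnected, then some curve of $\Pmc'$ is adjacent to two pairs of pants whose points lie on different cycles. Replace it by a curve from Lemma~\ref{lem:surgery} that induces another partition. This merges the two cycles. Repeating this, we obtain (T1).

From now on we only replace $\Pmc'$ by $\phi^k\Pmc'$ as in Lemma~\ref{lem:twist}, which preserves (T1). The geometric and algebraic intersection matrices of $\Pmc$ with $\phi^k\Pmc'$ are affine functions of $k$. Conditions (T2) and (T3) say that these matrices have the largest possible ranks, $3g-3$ and $g$. So once either condition holds, it persists for all large $k$.

We use the following observation twice. Let $L,L'$ be Lagrangian subspaces of a symplectic vector space, and let $\psi(x)=x+r(c\cdot x)c$ with $r\neq0$. If some $z\in L\cap L'$ has $z\cdot c\neq0$, then
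\begin{equation}\label{eq:drop}
\dim(L\cap\psi L')<\dim(L\cap L').
\end{equation}
Indeed, if $x\in L'$ and $\psi(x)\in L$, then pairing with $z$ gives $c\cdot x=0$. Hence $L\cap\psi L'\subset L\cap L'\cap c^\perp$.

\emph{Condition} (T3). Suppose that $z\neq0$ lies in both spans. Intersection with $z$ is a non-zero cohomology class on the graph dual to $\Pmc$, so it is non-zero on some embedded cycle of that graph. This cycle is followed by a taut simple closed curve $c_0$. The curve $c$ of Lemma~\ref{lem:twist} has $z\cdot c=z\cdot c_0\neq0$, so \eqref{eq:drop} applies to $\phi^k$. After finitely many steps, (T3) holds.

\emph{Condition} (T2). Let $\widehat S$ be the orientation double cover of $\Hmc$, which is branched over $B$. Let $H^-$ be the $(-1)$-eigenspace of the deck involution on $H_1(\widehat S)$. It is symplectic of dimension $6g-6$. Let $\hat\alpha_i\in H^-$ be the preimage of $\alpha_i$, oriented along the lifted foliation. For a taut curve $c$, let $\hat c\in H^-$ be its preimage, oriented by the coorientation of that foliation. Then $\hat\alpha_i\cdot\hat c=2\,i(\alpha_i,c)$.

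Every vector of positive even integers satisfying the triangle inequalities is the vector of intersection numbers of a taut multicurve with $\Pmc$. So every non-trivial combination of the $\hat\alpha_i$ has non-zero intersection with $\hat c_0$ for some taut simple closed curve $c_0$. In particular, the $\hat\alpha_i$ are a basis of a Lagrangian subspace $L$. The $\hat\beta_j$ are independent too. Indeed, each pair of pants of $\Pmc'$ contains branch points and so has connected preimage. Hence every null-homologous combination of lifts of the $\beta_j$ is an invariant chain, whereas the $\hat\beta_j$ are anti-invariant. Thus they are a basis of a Lagrangian subspace $L'$, and (T2) means that $L\cap L'=0$.

Suppose that $0\neq z\in L\cap L'$. Choose $c_0$ with $z\cdot\hat c_0\neq0$, and apply Lemma~\ref{lem:twist}. Then $z\cdot\hat c=z\cdot\hat c_0$. Since all crossings have the same type,
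\[\widehat{\phi^k\beta_j}=\hat\beta_j\pm\tfrac k2(\hat c\cdot\hat\beta_j)\,\hat c,\]
with a sign independent of $j$. So \eqref{eq:drop} applies, and after finitely many steps (T2) holds as well.

\emph{Condition} (T4). Suppose that $\zeta\neq0$ violates (T4). By Lemma~\ref{lem:pure}, $\partial\zeta\neq0$. The coefficients of $\partial\zeta$ are opposite on $\Pmc$-partners. They are also opposite on $\Pmc'$-partners, because $\zeta$ has zero intersection with the boundary of each pair of pants of $\Pmc'$. By (T1), this determines $\partial\zeta$ up to a scalar, and all its coefficients are non-zero. Lemma~\ref{lem:surgery} now gives a pair of pants with taut boundary containing two points with equal coefficients. One of its boundary curves $c_0$ must have $\zeta\cdot c_0\neq0$. Take $c$ and $\phi$ from Lemma~\ref{lem:twist}, so that $\zeta\cdot c\neq0$. Take $k>0$ such that $\phi^k\Pmc'$ satisfies (T1)--(T3). We claim that it satisfies (T4).

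Otherwise, let $\zeta_1\neq 0$ violate (T4) for $\phi^k\Pmc'$. The partners are unchanged, so after scaling $\zeta_1$, the difference $b=\zeta_1-\zeta$ is a combination of the $\alpha_i$. For every seam $e$ of $\Tmc'$, and with a sign independent of $e$,
\[0=\zeta_1\cdot\phi^k\eta_e=\zeta_1\cdot\eta_e\pm k(\zeta_1\cdot c)(c\cdot\eta_e)=w\cdot\eta_e,\qquad w:=b\pm k(\zeta_1\cdot c)\,c.\]
The cycle $w$ avoids the short segments. So it has zero intersection with every edge of the union $\Theta'$ of the theta graphs dual to $\Tmc'$. By Lefschetz duality, the exact sequence
\[H^1(S,\Theta')\to H^1(S,B)\to H^1(\Theta',B)\]
shows that the class of $w$ in $H_1(S\setminus B)$ comes from $H_1(S\setminus\Theta')$. That is, it is a combination of the $\beta_j$. Therefore
\[0=\zeta\cdot w=\pm k(\zeta_1\cdot c)(\zeta\cdot c),\]
and so $\zeta_1\cdot c=0$ and $w=b$. Now $b\cdot\eta_e=0$ and $b\cdot\beta_j=0$ for all $e$ and $j$. Lemma~\ref{lem:pure} gives $b=0$. Hence $\zeta\cdot c=\zeta_1\cdot c=0$, a contradiction.
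\end{proof}

\section{Joining two points by two flows}\label{sec:proof}

Let $\Pmc'$ be full. We use primes for the objects $p',U',U_0',E',\lambda'$ that Section~\ref{sec:hitchin} attaches to $\Pmc'$, and we identify points of $\Hit_n(S)$ with their coordinates $(p,t)$ for $\Pmc$.

\subsection{Large twists}
Let $\varepsilon$ be the tuple of all the numbers $\exp(-t_i^{(a)})$. We call a function on $\Hit_n(S)$ \emph{regular} if, near each point of $U^+\times\{0\}$, it agrees with a real analytic function of $(p,\varepsilon)$ defined in a neighborhood of that point. Its value at $\varepsilon=0$ is its \emph{limit}. We write $f\approx f'$ if $f-f'$ is regular with limit zero. Note that a linear function $f$ of $(p,t)$ with $f\approx0$ vanishes identically.

Consider a leaf of the lift of $\Tmc'$, oriented from $x$ to $y$. Let $s_k=(x_k,y_k)$, $k\in\mathbb{Z}$, be the oriented seams of $\Tmc$ that it follows.

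\begin{lem}\label{lem:limit}
Expressed in the frame of $s_k$, the flags $\xi(x)$ and $\xi(y)$ are regular, with limits $\xi(x_k)$ and $\xi(y_k)$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $y$. Put $F=\xi(y_k)$, $G=\xi(x_{k+1})$ and $r=\overline{t(s_k,s_{k+1})}$. Choose $f_a\in F^a\cap G^{n+1-a}$ representing $\delta(y_k,x_k)$. By \eqref{eq:j}, the vectors $e^{r_a}f_a$, in reverse order, represent $\delta(x_{k+1},y_{k+1})$. By Theorem~\ref{thm:BD}, the basis $(f_a)$ is related to the frame of $s_k$ by a matrix depending analytically on $p$ alone. The same is true of $(e^{r_a}f_a)$ and the frame of $s_{k+1}$. Here the signs can be chosen consistently, since the parameter space is convex.

A flag transverse to $G$ has the form $uF$, where $u$ is lower triangular and unipotent in these bases. Passing from the second basis to the first multiplies the entry $u_{ab}$, for $a>b$, by $e^{r_a-r_b}$. This is a non-constant monomial in $\varepsilon$ times an analytic function of $p$. So, on flags transverse to $G$, the change from the frame of $s_{k+1}$ to that of $s_k$ is a map $\Psi_k$ which extends analytically to $\varepsilon=0$. There it is constant, with value $\xi(y_k)$. As $\xi(y_{k+1})$ is transverse to $G$, consecutive maps $\Psi_k$ can be composed near $\varepsilon=0$.

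The leaf is asymptotic at $y$ to a lift of a curve of $\Pmc'$. So there are $m>0$ and $\gamma\in\Gamma$ with attracting point $y$ such that $s_{k+m}=\gamma s_k$ for all large $k$. For such $k$, the map $\Psi_k\circ\dots\circ\Psi_{k+m-1}$ is the action of $\rho(\gamma)$ in the frame of $s_k$. It is constant at $\varepsilon=0$. By the implicit function theorem, it has an attracting fixed point which is regular with limit $\xi(y_k)$. This fixed point must be $\xi(y)$. Applying the maps $\Psi_{k-1},\Psi_{k-2},\dots$ gives the statement for all $k$.
\end{proof}

For a closed leaf or an arc $\eta_e$ of $\Tmc'$, let $t(\eta)$ be the sum of the transitions between the consecutive seams that $\eta$ follows. This is a linear function of $(p,t)$. The comparison of decorations in the next proof is an elementary case of the slithering map of \cite{BD17}.

\begin{prop}\label{prop:linear}
There is a linear map $A:U\oplus\afr^{3g-3}\to U'$ with $p'\approx A(p,t)$. It has the following properties.
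\begin{enumerate}
\item At each point of $B$, the triangle invariants of $A(p,t)$ equal those of $p$.
\item The shear of $A(p,t)$ along a seam $e$ of $\Tmc'$ is $\pm t(\eta_e)$ plus a linear combination of shears of $p$.
\item For suitable orientations of the $\beta_j$, we have $\lambda'(A(p,t))=\big(t(\beta_j)\big)_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Keep the notation of Lemma~\ref{lem:limit} and its proof. Let $z_k$ be the third vertex of the lift of $T_P^+$ adjacent to $s_k$, and put $\delta_k=\delta(x,y;z_k)\in\Dmc(\xi(x))$. The map
\[J=j_{FG}\circ j_{\xi(x)F}:\Dmc(\xi(x))\to\Dmc(G)\]
commutes with translations by \eqref{eq:j}. In the frame of $s_k$, the flags $\xi(x),\xi(y)$ tend to $\xi(x_k),F$. Hence $J\delta_k\approx j_{FG}\delta(y_k,x_k)$. In the frame of $s_{k+1}$, they tend to $G,\xi(y_{k+1})$, while $F$ depends only on $p$ and is transverse to $G$. Hence $J\delta_{k+1}\approx\delta(x_{k+1},y_{k+1})$. Subtracting, we get
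\begin{equation}\label{eq:step}
\delta_k-\delta_{k+1}\approx t(s_k,s_{k+1}).
\end{equation}

Let $\{x,y,z\}$ be a triangle of the lift of $\Tmc'$, with its hexagon in the piece containing $s_k$. Its three sides follow the three sides of the triangle $\{x_k,y_k,z^*\}$ of that piece which is indexed by the same point of $B$. By Lemma~\ref{lem:limit}, in the frame of $s_k$ the three flags of the first triangle tend to those of the second. This gives the asymptotics in (1). It also gives
\[\delta(x,y;z)-\delta_k\approx\delta(x_k,y_k;z^*)-\delta(x_k,y_k),\]
and the right side is $0$ or $\pm\sigma(x_k,y_k)$. Apply this to the two triangles adjacent to a seam $e$ of $\Tmc'$, and sum \eqref{eq:step} along $\eta_e$. This gives the asymptotics in (2).

We have found a linear map $A$ with $p'\approx A$. Every linear relation satisfied by $p'$ is then satisfied by $A$, so $A$ takes values in $U'$. Finally, for a closed leaf with $s_{k+m}=\gamma s_k$ we have $\delta_m=\rho(\gamma)\delta_0$, and so $\delta_0-\delta_m=\lambda(\gamma^{-1})$. Summing \eqref{eq:step} gives (3).
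\end{proof}

\subsection{The linear problem}
Let $\Lambda=E\oplus\afr^{3g-3}$. The orbits of $\Phi$ are the translates of $\Lambda$ through points of $\Hit_n(S)$, and $\dim\Lambda=d$. When $p=0$, each transition equals $t_i$ or $\bar t_i$. So for $\eta=\beta_j$ or $\eta=\eta_e$,
\begin{equation}\label{eq:puretwist}
t(\eta)^\sh=\sum_i|\alpha_i\cap\eta|\,t_i^\sh,\qquad t(\eta)^\bu=\sum_i(\alpha_i\cdot\eta)\,t_i^\bu\qquad\text{if }p=0.
\end{equation}

\begin{lem}\label{lem:chain}
Let $n=3$, identify $\afr^\bu$ with $\Rbbb$, and let $(p,t)\in\Lambda$. Then $t(\eta)^\bu=\zeta\cdot\eta$, where $\zeta$ is the chain \eqref{eq:chain} in which $b_i=t_i^\bu$ and $a_P$ is a fixed non-zero multiple of the invariant $\tau_{111}$ of $T_P^+$.
\end{lem}

\begin{proof}
By \eqref{eq:theta}, all three corners of $T_P^+$ have the same invariant $\vartheta_P=\tau_{111}\omega_1$, and $\omega_1^\bu\neq0$. By \eqref{eq:j},
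\[t(s_0,s_1)^\bu=\pm t_i^\bu+\big(\delta(y_0,x_0)-\delta_{y_0}\big)^\bu-\big(\delta(x_1,y_1)-\delta_{x_1}\big)^\bu.\]
Evaluate the last two terms by \eqref{eq:mid}, noting that $\lambda=0$ on $E$. Reversing a seam reverses the sign in \eqref{eq:mid}. So an oriented seam in $P$ contributes the same amount $\pm\frac12\vartheta_P^\bu$ to the transition before it and to the transition after it. The sign depends only on the side on which $T_P^+$ lies, that is, on the sign of the crossing with $\theta_P$.
\end{proof}

\begin{prop}\label{prop:complement}
Suppose that $\Pmc'$ is transverse to $\Pmc$. Then $A$ is injective on $\Lambda$, and
\[U'=A(\Lambda)\oplus V\]
for a dense set of Lagrangian subspaces $V\subset U_0'$. If $n\leq3$, this holds for $V=E'$.
\end{prop}

\begin{proof}
Let $(p,t)\in\Lambda$ with $A(p,t)=0$. By Proposition~\ref{prop:linear}(1), the triangle invariants of $p$ vanish, so $p=0$. By parts (2) and (3) of that proposition, all $t(\eta_e)$ and $t(\beta_j)$ vanish. Now \eqref{eq:puretwist} and (T2) give $t_i^\sh=0$. Lemma~\ref{lem:pure}, applied to each coordinate of $\afr^\bu$, gives $t_i^\bu=0$. So $A$ is injective on $\Lambda$.

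Next we show that $\lambda'\circ A$ maps $\Lambda$ onto $\afr^{3g-3}$. For a vector in $\afr^{3g-3}$ and a pair of pants $P'$ of $\Pmc'$, let $r_{P'}$ be the sum of the bulging parts along the oriented boundary of $P'$. We always have $\sum r_{P'}=0$. The boundaries of the $P'$ generate the relations among the $\beta_j$ in $H_1(S)$. So by \eqref{eq:puretwist}, (T2) and (T3), the image of $\{p=0\}$ consists of exactly the vectors for which all $r_{P'}$ vanish. It remains to realize, using $E$, every family $(r_{P'})$ with sum zero.

By \eqref{eq:sum} for $\Pmc'$ and Proposition~\ref{prop:linear}(1), $r_{P'}$ is the sum of the values of $R$ at the two points of $P'\cap B$, up to a global sign. By Lemma~\ref{lem:R}, $R$ can be any function $B\to\afr^\bu$ with opposite values on $\Pmc$-partners. Thus $R\mapsto(r_{P'})$ is the boundary map of a graph whose vertices are the pants of $\Pmc'$ and whose edges are the pants of $\Pmc$. This graph is connected by (T1), which proves the surjectivity.

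It follows that $Z=A(\Lambda)\cap U_0'$ has dimension $d-(3g-3)(n-1)=\frac12\dim U_0'$, and that any complement of $Z$ in $U_0'$ is a complement of $A(\Lambda)$ in $U'$. A Lagrangian complement exists. To see this, write $Z=Z_0\oplus Z_1$, with $Z_0$ the radical and $Z_1$ symplectic. There is a symplectically orthogonal splitting $U_0'=(Z_0\oplus Z_0^*)\oplus Z_1\oplus Z_2$, with $Z_0^*$ isotropic and $\dim Z_2=\dim Z_1$. Take the sum of $Z_0^*$ and the graph of an anti-symplectic isomorphism $Z_1\to Z_2$. The Lagrangian subspaces that meet $Z$ non-trivially thus form a proper analytic subset of the connected Lagrangian Grassmannian, which gives density.

If $n=2$, then $U_0'=0$. Let $n=3$, and suppose that $(p,t)\in\Lambda$ has $A(p,t)\in E'$. Then $\lambda'$ and all shears vanish on $A(p,t)$. So all $t(\beta_j)$ and $t(\eta_e)$ vanish. By (T4), the chain $\zeta$ of Lemma~\ref{lem:chain} is zero. Hence $p=0$ and $t_i^\bu=0$, and then $t_i^\sh=0$ by (T2). Thus $Z\cap E'=0$, and $E'$ is a complement of $Z$ by dimension.
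\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}
Choose $\Pmc'$ by Proposition~\ref{prop:exists} and $V$ by Proposition~\ref{prop:complement}, with $V=E'$ if $n\leq3$. Let $\Phi'$ be the family $(\Pmc',V)$. This gives (3).

The orbits of $\Phi'$ are the fibers of $q=p'\bmod V$. We have $q=M+r$, where $M=A\bmod V$ is linear and restricts to an isomorphism $\Lambda\to U'/V$, and where $r\approx0$. Since $r$ is analytic in $(p,\varepsilon)$ and vanishes at $\varepsilon=0$, both $r$ and its first derivatives in $(p,t)$ tend to zero as $\varepsilon\to0$. The convergence is uniform for $p$ in compact subsets of $U^+$.

Let $X,X'$ range over a compact neighborhood of $K$. Let $a=a(X,X')$ be the unique vector in $\Lambda$ with $M(X+a)=M(X')$. Regard the vector $\nu(X')$ of \eqref{eq:D} as an element of $\Lambda$, so that $D^NX'=X'+N\nu(X')$. For $b$ in the closed unit ball of $\Lambda$, put
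\[Y(b)=X+a+N\nu(X')+b.\]
Since $E\subset U_0$, this is a point of the $\Phi$-orbit of $X$, and its pants coordinates stay in a compact subset of $U^+$ that does not depend on $N$. By \eqref{eq:D}, the parameter $\varepsilon$ tends uniformly to zero at $Y(b)$ and at $D^NX'$ as $N\to\infty$.

The equation $q(Y(b))=q(D^NX')$ is equivalent to
\[b=(M|_\Lambda)^{-1}\big(r(D^NX')-r(Y(b))\big).\]
For all large $N$, the right side is a contraction of the unit ball into its interior. So there is a unique solution $b$ in the ball. By the implicit function theorem it is real analytic in $(X,X')$. The point $Y=Y(b)$ lies in the $\Phi$-orbit of $X$ and in the $\Phi'$-orbit of $D^NX'$.

By \eqref{eq:D}, the map $D$ preserves every $\Phi$-orbit. In particular, $D^NX'$ lies in the $\Phi$-orbit of $X'$. Taking $K=\{X,X'\}$, we obtain (1).

Moreover, $D^{-N}Y$ lies in the $\Phi$-orbit of $X$ and in the $\Phi''$-orbit of $X'$. Each family acts by translations in suitable real analytic coordinates, so the flow times $u,v$ are real analytic in $(X,X')$. For fixed $X$, the map $X'\mapsto(u,v)$ goes between manifolds of dimension $2d$ and has the analytic left inverse $(u,v)\mapsto\Phi''_v\Phi_u(X)$. It is therefore an analytic diffeomorphism onto an open set. This proves (2).\qed

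\section{Deformations along a single lamination}\label{sec:one}

\subsection{Optimality of Theorem~\ref{mainthm}}
The Hilbert length of a curve $\gamma$ is $\ell(\gamma)=\sum_a\lambda(\gamma)^{(a)}$.

\begin{prop}\label{prop:optimal}
Let $n\geq2$.
\begin{enumerate}
\item For any two families $(\Pmc_1,V_1)$ and $(\Pmc_2,V_2)$, there are $X,X'\in\Hit_n(S)$ which are not joined by a flow of the first family followed by a flow of the second.
\item Choose a family for every pants decomposition, and a subfamily of each of dimension less than $d$. From a given point, one flow of a family reaches only a set of measure zero. So does a flow of a family followed or preceded by a flow of a subfamily.
\end{enumerate}
\end{prop}

\begin{proof}
The flows of $(\Pmc_i,V_i)$ preserve the Hilbert lengths of the curves of $\Pmc_i$. This proves (1) if $\Pmc_1=\Pmc_2$. Otherwise, some $\alpha\in\Pmc_1$ crosses some $\beta\in\Pmc_2$. By the collar lemma of Lee--Zhang \cite{LZ17}, there is $\epsilon>0$ such that $\alpha$ and $\beta$ never both have Hilbert length less than $\epsilon$. Take Fuchsian points $X,X'$ with $\ell_X(\alpha)<\epsilon$ and $\ell_{X'}(\beta)<\epsilon$. The intermediate point of a two-step path would violate the collar lemma.

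The sets in (2) are countable unions of smooth images of vector spaces of dimension less than $2d$.
\end{proof}

In particular, for $n\geq3$ the twist flows alone do not suffice in Theorem~\ref{mainthm}(2).

\subsection{Complete flows along laminations}
Let $n=3$. Let $\Lmc$ be a maximal geodesic lamination, with orientation cover $\widehat\Lmc$. We recall the parametrization theorem and the length formula stated in the introduction of \cite{BD17}. The triangle invariants and the shearing class of $\Lmc$ map $\Cmc(S)$ homeomorphically onto an open convex cone in a vector space. The function $\lambda_X$ extends continuously from closed curves to geodesic currents. For each non-zero transverse measure $\mu$ of $\widehat\Lmc$, the vector $\lambda_X(\mu)$ is a linear function of the coordinates of $X$. The cone is the set where all these vectors lie in $\afr^+$.

A linear function that is positive on a whole line is constant on it. So $X$ and $X'$ are joined by a complete flow along $\Lmc$ if and only if
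\begin{equation}\label{eq:criterion}
\lambda_X(\mu)=\lambda_{X'}(\mu)\quad\text{for every transverse measure $\mu$ of $\widehat\Lmc$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{onestep}]
(1) By continuity, $\ell_{X'}\geq\kappa\,\ell_X>0$ on all non-zero measured laminations. Every $\Lmc$ carries one, and its lift to $\widehat\Lmc$ violates \eqref{eq:criterion}. Tholozan \cite{Tho17} proved that for every non-hyperbolic $X'\in\Cmc(S)$ there are a hyperbolic structure $X$ and $\kappa>1$ such that $\ell_{X'}\geq\kappa\,\ell_X$ on all closed curves. The Hilbert metric on $S$ depends continuously on the structure, so the inequality persists for nearby pairs, with a smaller $\kappa>1$.

(2) Put $f=\ell_{X'}-\ell_X$. Call two simple closed curves \emph{adjacent} if they are non-peripheral in a common essential four-holed sphere. We first show, by the method of Putman \cite{Put08}, that any two non-separating curves are joined by a chain of adjacent curves.

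Among the curves of the Humphries generators of the mapping class group \cite{FM}, let $\alpha,\beta,\beta'$ be the first three curves of the chain. Then $\alpha$ meets only $\beta$, and $\beta$ meets each of $\alpha,\beta'$ once. The boundary $c$ of a neighborhood of $\beta\cup\beta'$ is separating and meets $\alpha$ twice essentially, so it is adjacent to $\alpha$. The Dehn twist about $\beta$ fixes $c$, so it sends $\alpha$ to a curve adjacent to $c$. The other generators fix $\alpha$. Hence the set of curves joined to $\alpha$ by chains is invariant under the mapping class group, and so it contains all non-separating curves.

Non-separating curves are dense in $\PML(S)$, so $f$ takes both signs on them. As $f$ vanishes on no simple closed curve, it takes opposite signs on two adjacent curves, lying in a four-holed sphere $W$. The space $\PML(W)$ is a circle, so $f(\mu_0)=0$ for some non-zero measured lamination $\mu_0$ in $W$. By assumption, $\mu_0$ is not a closed curve. View $W$ as the quotient of a four-holed torus by the elliptic involution. The orientation cover of the support of $\mu_0$ then corresponds to an irrational linear flow on the torus, so it is uniquely ergodic.

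Complete the support of $\mu_0$ to a maximal lamination $\Lmc$ by adding finitely many isolated leaves that join spikes of its complement. These leaves carry no measure. So every transverse measure $\mu$ of $\widehat\Lmc$ is a multiple of the lift of $\mu_0$, and is invariant under reversal of orientation. The two coordinates of $\lambda_X(\mu)$ are therefore equal, and are a fixed multiple of $\ell_X(\mu_0)$. The same holds for $X'$. Since $f(\mu_0)=0$, condition \eqref{eq:criterion} holds.
\end{proof}

\begin{thebibliography}{SWZ20}

\bibitem[BD14]{BD14}
F.~Bonahon and G.~Dreyer, \emph{Parameterizing Hitchin components}, Duke Math. J. \textbf{163} (2014), 2935--2975.

\bibitem[BD17]{BD17}
F.~Bonahon and G.~Dreyer, \emph{Hitchin characters and geodesic laminations}, Acta Math. \textbf{218} (2017), 201--295.

\bibitem[BSZ]{BSZ}
F.~Bonahon, Y.~S\"ozen, and H.~Zeybek, \emph{The symplectic structure of the $\mathrm{PGL}_n(\mathbb{R})$-Hitchin component}, arXiv:2409.04905.

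\bibitem[CG93]{CG93}
S.~Choi and W.~M. Goldman, \emph{Convex real projective structures on closed surfaces are closed}, Proc. Amer. Math. Soc. \textbf{118} (1993), 657--661.

\bibitem[CJK]{CJK20}
S.~Choi, H.~Jung, and H.~C. Kim, \emph{Symplectic coordinates on $\mathrm{PSL}_3(\mathbb{R})$-Hitchin components}, arXiv:1901.04651.

\bibitem[Dre]{Dre}
G.~Dreyer, \emph{Thurston's cataclysms for Anosov representations}, arXiv:1301.6961.

\bibitem[FG06]{FG06}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FLP12]{FLP}
A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Thurston's work on surfaces}, Princeton University Press, 2012.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Gol86]{Gol86}
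W.~M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[Gol90]{Gol90}
W.~M. Goldman, \emph{Convex real projective structures on compact surfaces}, J. Differential Geom. \textbf{31} (1990), 791--845.

\bibitem[Hit92]{Hit92}
N.~J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem[Jun]{Jun}
H.~Jung, \emph{Convergence of cataclysm deformations on Anosov representations and applications}, arXiv:2606.05313.

\bibitem[Ker83]{Ker83}
S.~P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. (2) \textbf{117} (1983), 235--265.

\bibitem[Lab06]{Lab06}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[LZ17]{LZ17}
G.-S. Lee and T.~Zhang, \emph{Collar lemma for Hitchin representations}, Geom. Topol. \textbf{21} (2017), 2243--2280.

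\bibitem[Pen88]{Pen88}
R.~C. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

\bibitem[Put08]{Put08}
A.~Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. (2) \textbf{54} (2008), 287--301.

\bibitem[SWZ20]{SWZ20}
Z.~Sun, A.~Wienhard, and T.~Zhang, \emph{Flows on the $\mathrm{PGL}(V)$-Hitchin component}, Geom. Funct. Anal. \textbf{30} (2020), 588--692.

\bibitem[SZ]{SZ}
Z.~Sun and T.~Zhang, \emph{The Goldman symplectic form on the $\mathrm{PGL}(V)$-Hitchin component}, arXiv:1709.03589.

\bibitem[Tho17]{Tho17}
N.~Tholozan, \emph{Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $\mathrm{PSL}(3,\mathbb{R})$}, Duke Math. J. \textbf{166} (2017), 1377--1403.

\bibitem[Thu86]{Thu86}
W.~P. Thurston, \emph{Earthquakes in two-dimensional hyperbolic geometry}, Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser., vol. 112, Cambridge Univ. Press, 1986, pp.~91--112.

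\bibitem[WZ18]{WZ18}
A.~Wienhard and T.~Zhang, \emph{Deforming convex real projective structures}, Geom. Dedicata \textbf{192} (2018), 327--360.

\end{thebibliography}

\end{document}
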